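\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf A short proof of comparison and strong existence\\[4pt]
for non-Lipschitz SPDEs with random boundary data}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.}
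Xiong and Yang proved a comparison theorem, pathwise uniqueness and strong
existence for a stochastic heat equation on $[0,1]$ with colored noise,
non-Lipschitz coefficients and random Dirichlet, Neumann or mixed boundary
data. We derive all three from one $L^1$ estimate, which comes from the
finite-dimensional It\^o formula for Fourier partial sums. Applied to two
solutions, the estimate is the comparison theorem. Applied to two members of
an explicit delayed scheme, it shows that the scheme is Cauchy, so the strong
solution is built directly. The joint H\"older continuity of the solution is
recovered as well.

\medskip
\textit{Mathematics Subject Classifications (2020)}: 60H15; 35R60.

\medskip
\textit{Key words and phrases}: Stochastic heat equation; colored noise;
comparison theorem; strong solution; Fourier series; delayed approximation.
\end{quote}

\section{Introduction and main results}

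Heat equations with a square-root noise coefficient arise from
super-Brownian motion, whose density on the line solves such an equation
(Konno and Shiga \cite{KS}, Reimers \cite{Rei}). For space-time white noise,
pathwise uniqueness was proved by Mytnik and Perkins \cite{MP} when the noise
coefficient has H\"older exponent above $3/4$, and by Li \textit{et al.}
\cite{LXY} at $3/4$. Smoother noises allow the exponent $1/2$ of Yamada and
Watanabe \cite{YW}. See Mytnik \textit{et al.} \cite{MPS} for the whole
space, Kunze \cite{Kun} for bounded domains with homogeneous Neumann
conditions, and Schmitz and Zimmermann \cite{SZ} for related evolution
equations.

Xiong and Yang \cite{XY} considered the stochastic partial differential
equation (SPDE)
\begin{equation}\label{spde}
\partial_tY_t(x)=\tfrac12\Delta Y_t(x)+G(Y_t(x))+H(Y_t(x))\dot W_t(x),
\qquad t>0,\ x\in(0,1),
\end{equation}
with nonhomogeneous random boundary conditions. Here $G$ and $H$ are
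continuous, and $W$ is a Gaussian martingale measure \cite[Chapter 2]{Wal}
with covariance measure $\kappa(x,y)\dd s\dd x\dd y$, where $\kappa$ is
symmetric and $0\le\kappa\le\kappa_0<\infty$. The purpose of this paper is to
prove their theorems on $[0,1]$ by a simpler argument.

We first fix the setting. Everything is defined on a filtered space
$(\Omega,\mathscr F,\mathscr F_t,\PP)$ satisfying the usual conditions. A
\emph{field} is a continuous adapted process with values in $C[0,1]$. We
write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of
$L^2=L^2[0,1]$, and $\|\cdot\|_0$ for the supremum norm. The data are an
$\mathscr F_0$-measurable $Y_0\in C[0,1]$ and continuous adapted real
processes $\mu_0,\mu_1$. Each endpoint $j\in\{0,1\}$ is of one of two types:
\begin{itemize}
\item[(D)] Dirichlet: $Y_t(j)=\mu_j(t)$ for $t\ge0$; in particular, the data
satisfy $Y_0(j)=\mu_j(0)$;
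\item[(N)] Neumann: $\nabla Y_t(j)=\mu_j(t)$.
\end{itemize}
The four combinations are the cases (C1)--(C4) of \cite{XY}, and they are
understood in the following weak sense. Let $\mathscr D$ consist of the
$f\in C^2[0,1]$ with $f(j)=0$ at Dirichlet endpoints and $f'(j)=0$ at Neumann
endpoints, and put
\[
F_s(f)=[f'(0)-f(0)]\mu_0(s)-[f'(1)-f(1)]\mu_1(s),\qquad f\in\mathscr D.
\]

\begin{definition}\label{def}
A field $Y$ with initial value $Y_0$ is a solution to \eqref{spde} if, for
each $f\in\mathscr D$, almost surely for all $t\ge0$,
\begin{align}
\la Y_t,f\ra={}&\la Y_0,f\ra+\frac12\int_0^t[\la Y_s,f''\ra+F_s(f)]\dd s
+\int_0^t\la G(Y_s),f\ra\dd s\notag\\
&+\int_0^t\!\!\int_0^1H(Y_s(x))f(x)W(\mathrm ds,\mathrm dx).\label{weak}
\end{align}
Strong existence means that there is a solution for every prescribed filtered
space, noise and data.
\end{definition}

Call $r:[0,\infty)\to[0,\infty)$ an \emph{Osgood function} if it is
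nondecreasing and concave and $\int_{0+}\mathrm dz/r(z)=\infty$.

\begin{condition}\label{cond}
For every integer $K\ge1$ there are an Osgood function $r_K$ and a constant
$L_K$ such that, for $-K\le y\le x\le K$,
\[
G(x)-G(y)\le r_K(x-y),\qquad |H(x)-H(y)|^2\le L_K(x-y).
\]
\end{condition}

\begin{theorem}[Comparison]\label{tcomp}
Let $G_1\le G_2$ be continuous and let $(G_2,H)$ satisfy
Condition~\ref{cond}. Let $Y^{(1)}$ and $Y^{(2)}$ solve \eqref{spde} with
drifts $G_1$ and $G_2$, the noise and the boundary conditions being the same.
If $Y_0^{(1)}\le Y_0^{(2)}$, then almost surely $Y^{(1)}\le Y^{(2)}$ on
$[0,\infty)\times[0,1]$.
\end{theorem}

The case $G_1=G_2$ gives uniqueness.

\begin{corollary}[Pathwise uniqueness]\label{cuniq}
Under Condition~\ref{cond}, two solutions with the same noise and data are
indistinguishable.
\end{corollary}

\begin{theorem}[Strong existence]\label{tex}
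Assume Condition~\ref{cond} and $|G(x)|+|H(x)|\le C(1+|x|)$. Then
\eqref{spde} has a unique strong solution $Y$. It is almost surely
nonnegative on $[0,\infty)\times[0,1]$ when $Y_0\ge0$, $G(0)=H(0)=0$ and
$\mu_0=\mu_1=0$.
\end{theorem}

\begin{theorem}[H\"older continuity]\label{thol}
Let $Y$ be any solution, and let $0<T_1<T$ and $0<\beta<1/2$. At each
Dirichlet endpoint $j$, assume that $\mu_j$ is almost surely $\beta$-H\"older
on $[0,T]$. Then there is a finite random variable $\xi$ such that, on
$[T_1,T]\times[0,1]$,
\begin{equation}\label{hol}
|Y_t(x)-Y_{t'}(x')|\le\xi\,\big(|t-t'|^{\beta/2}+|x-x'|^\beta\big).
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorem 1.4, Corollary 1.5 and Theorems 1.6 and 1.8
of \cite{XY}. There $H$ is globally $\gamma$-H\"older with
$\gamma\in[1/2,1]$, so it grows at most linearly and one can take
$L_K=C^2(2K)^{2\gamma-1}$. The drift inequality there has an extra
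nonnegative term on its left side. The bounds
$\E|\mu_j(t)-\mu_j(s)|^p\le C|t-s|^{p\gamma_0}$, $p>1$, assumed there make
$\mu_j$ $\beta$-H\"older for all $\beta<\gamma_0$, by Kolmogorov's criterion.
The half-line variant sketched in \cite{XY} is not treated here.

The requirement $Y_0(j)=\mu_j(0)$ in (D) is necessary for a solution to
exist. For $j=0$, take $f(x)=\delta\chi(x/\delta)$ in \eqref{weak}, where
$\chi\in C_c^2(\R)$, $\chi(0)=0$ and $\chi'(0)=1$. Letting $\delta\to0$ gives
$\int_0^t[\mu_0(s)-Y_s(0)]\dd s=0$ for all $t$.
\end{remark}

Our proof is simpler in two places. First, to apply It\^o's formula, earlier
proofs smooth the equation with a positive kernel: a mollifier in \cite{MPS},
a resolvent in \cite{Kun}, and the heat kernel, together with a weight on the
whole line, in \cite{XY} and \cite[Section 2]{LXY}. Positivity is not needed.
We truncate the Fourier series instead, and Theorem~\ref{tcomp} then requires
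no kernel and no weight. Second, existence is proved in \cite{XY} through
Picard iteration for Lipschitz coefficients, approximation of $G$ and $H$,
tightness, Skorokhod's representation and the abstract Yamada--Watanabe
theorem \cite{Kur}. Kunze \cite{Kun} also passes through weak solutions. We
replace this whole chain by a second application of the estimate behind the
comparison theorem.

The individual tools are known. The approximation of $z^+$ is from \cite{YW}.
Applying It\^o's formula to a convex functional of the positive part and
discarding the gradient term is the usual way to compare SPDEs; see
Donati-Martin and Pardoux \cite{DP} and Krylov \cite{Kr06}. Projection on
eigenfunctions is the familiar Galerkin device. For ordinary stochastic
equations, Krylov \cite{Kr90} obtained strong solutions by showing that an
explicit scheme is Cauchy, Gy\"ongy and R\'asonyi \cite{GR} applied the
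Yamada--Watanabe functions to Euler's scheme, and Bell and Mohammed \cite{BM}
used Carath\'eodory's delay. Formula \eqref{ibp} is the integration by parts
behind the pathwise mild solutions of Pronk and Veraar \cite{PV}.

Section 2 collects three facts on the noise and on linear equations. Section 3
proves Theorem~\ref{tcomp} and uses only the first of them.
Theorems~\ref{tex} and \ref{thol} are proved in Sections 4 and 5.

\textit{Notation:} $\nabla$ and $\Delta$ are the first two derivatives in
$x$, $z^+=z\vee0$, and $q_t(x)=(2\pi t)^{-1/2}\ee^{-x^2/(2t)}$. The letter
$C$ stands for constants that may differ between occurrences.

\section{Linear equations with boundary conditions}

Let $\nu$ be the number of Neumann endpoints. For $k\ge1$ put
$\omega_k=(k-\nu/2)\pi$ and $\lambda_k=\omega_k^2/2$. Let $e_k$ be
$\sin(\omega_kx)$ if $0$ is a Dirichlet endpoint and $\cos(\omega_kx)$
otherwise, normalized in $L^2$. Then $(e_k)$ is an orthonormal basis of
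$L^2$, with $e_k\in\mathscr D$, $|e_k|\le\sqrt2$ and
$\frac12e_k''=-\lambda_ke_k$. Write $\Pi_Nf=\sum_{k\le N}\la f,e_k\ra e_k$.

The boundary terms cancel in the difference of two solutions. This leads to
the following equation for fields $v,b,\sigma$: for all $f\in\mathscr D$,
\begin{equation}\label{lin}
\la v_t,f\ra=\la v_0,f\ra
+\int_0^t\big[\tfrac12\la v_s,f''\ra+\la b_s,f\ra\big]\dd s
+\int_0^t\!\!\int_0^1\sigma_s(x)f(x)W(\mathrm ds,\mathrm dx).
\end{equation}
For $f=e_k$, with $Z^k$ denoting the stochastic integral, it reads
\begin{equation}\label{coef}
\mathrm d\la v_t,e_k\ra
=\big[-\lambda_k\la v_t,e_k\ra+\la b_t,e_k\ra\big]\dd t+\mathrm dZ^k_t.
\end{equation}

\begin{lemma}\label{lcov}
There are $g_1,g_2,\ldots\in L^2$ with $\sum_ig_i^2\le\kappa_0$ almost
everywhere such that, for every field $\sigma$,
\[
\mathrm d[Z^k,Z^l]_s=\sum_i\la\sigma_sg_i,e_k\ra\la\sigma_sg_i,e_l\ra\dd s.
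\]
\end{lemma}

\begin{proof}
The integral operator with kernel $\kappa$ is compact and symmetric on $L^2$,
and it is nonnegative because $\kappa$ is a covariance. The spectral theorem
gives $g_i\in L^2$ with
\[
\int_0^1\!\!\int_0^1f_1(x)f_2(y)\kappa(x,y)\dd x\dd y
=\sum_i\la f_1,g_i\ra\la f_2,g_i\ra,\qquad f_1,f_2\in L^2.
\]
Taking $f_1=\sigma_se_k$ and $f_2=\sigma_se_l$ yields the covariation. For
$f_1=f_2=(2\delta)^{-1}1_{(z-\delta,z+\delta)}$ the left side is at most
$\kappa_0$. Let $\delta\to0$ at a common Lebesgue point $z$ of the $g_i$ and
apply Fatou's lemma.
\end{proof}

The next proof uses two standard inequalities. The first is the
Burkholder--Davis--Gundy inequality \cite{MR}: a continuous local martingale
$Z$ in a Hilbert space, with $Z_0=0$ and orthonormal coordinates $Z^k$,
satisfies $\E\sup_{s\le t}\|Z_s\|^p\le C_p\E(\sum_k[Z^k]_t)^{p/2}$ for
$p\ge2$. The second is Kolmogorov's criterion \cite[Theorem I.2.1]{RY}: if a
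continuous process on $[0,T]$ with values in a Banach space satisfies
$\E\|M_t-M_s\|^p\le B|t-s|^{1+c}$, then for $0<\alpha<c/p$ its
$\alpha$-H\"older constant has $p$th moment at most $C(p,c,\alpha,T)B$.

For a field $u$, put
\[
|u|_{\theta,t}=\sup\frac{|u_s(x)-u_{s'}(x')|}{|s-s'|^\theta+|x-x'|^{2\theta}},
\]
the supremum being over pairs of distinct points of $[0,t]\times[0,1]$. If
$u_0=0$, then $\sup_{s\le t}\|u_s\|_0\le t^\theta|u|_{\theta,t}$.

\begin{lemma}\label{llin}
For any fields $b,\sigma$, exactly one field $u=\Gamma(b,\sigma)$ solves
\eqref{lin} with $u_0=0$. Let $T>0$, $0<\theta<1/4$ and $p>8/(1-4\theta)$.
Then $|u|_{\theta,T}<\infty$ almost surely, and for all stopping times
$\tau\le T$,
\begin{equation}\label{mom}
\E|u|_{\theta,\tau}^p\le C\,\E\int_0^\tau\big(\|b_s\|^p+\|\sigma_s\|^p\big)\dd s,
\qquad C=C(T,\theta,p,\kappa_0).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lcov} and Parseval's identity,
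$\sum_k\mathrm d[Z^k]_s\le\kappa_0\|\sigma_s\|^2\dd s$. Hence
$\sum_kZ^ke_k$ is a continuous local martingale in $L^2$. Put
$M_t=\int_0^tb_s\dd s+\sum_kZ_t^ke_k$, and $M_t=0$ for $t<0$. Let $B$ be the
expectation on the right of \eqref{mom}. The Burkholder--Davis--Gundy and
H\"older inequalities give
\[
\E\|M_{t\wedge\tau}-M_{s\wedge\tau}\|^p\le CB|t-s|^{p/2-1},\qquad s,t\in[0,T].
\]
Fix $\alpha$ with $\theta+1/4<\alpha<1/2-2/p$. By Kolmogorov's criterion, the
$\alpha$-H\"older constant $A$ of $M$ on $[0,\tau]$ satisfies $\E A^p\le CB$.
Stopping when $\|b_s\|+\|\sigma_s\|$ reaches a large level shows that $M$ is
almost surely $\alpha$-H\"older on all of $[0,T]$.

The rest is pathwise. The only solution $u^k$ of \eqref{coef} starting from
zero is $u_t^k=\la M_t,e_k\ra$ if $\lambda_k=0$, and otherwise
\begin{equation}\label{ibp}
u_t^k=\int_0^\infty\lambda_k\ee^{-\lambda_ks}\la M_t-M_{t-s},e_k\ra\dd s.
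\end{equation}
This proves uniqueness. For $a>0$, comparison with an integral gives
$\sum_k\lambda_k^{2a}\ee^{-2\lambda_ks}\le Cs^{-2a-1/2}$ for all $s>0$. So,
by the Cauchy--Schwarz inequality,
\[
\sum_k\lambda_k^a\ee^{-\lambda_ks}|\la f,e_k\ra|\le Cs^{-a-1/4}\|f\|,
\qquad f\in L^2.
\]
Use this in \eqref{ibp} with $a=1$ and with $a=1+\theta$. For $t,t'\le\tau$
we get
\begin{align*}
\sum_{\lambda_k>0}|u^k_t-u^k_{t'}|
&\le CA\int_0^\infty s^{-5/4}(s\wedge|t-t'|)^\alpha\dd s
\le CA|t-t'|^{\alpha-1/4},\\
\sum_{\lambda_k>0}\lambda_k^\theta|u^k_t|
&\le CA\int_0^\infty s^{-5/4-\theta}(s\wedge T)^\alpha\dd s\le CA.
\end{align*}
Moreover $|e_k(x)-e_k(x')|\le C\lambda_k^\theta|x-x'|^{2\theta}$, and a mode
with $\lambda_k=0$ is constant in $x$ and $\alpha$-H\"older in $t$ with
constant $A$. Thus $u=\sum_ku^ke_k$ converges uniformly on
$[0,T]\times[0,1]$ and $|u|_{\theta,\tau}\le CA$, which gives both bounds.

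Finally, $u$ satisfies \eqref{lin} for each $e_k$, hence for $\Pi_Nf$. If
$f\in\mathscr D$, then $\Pi_Nf\to f$ and $(\Pi_Nf)''=\Pi_Nf''\to f''$ in
$L^2$, so \eqref{lin} holds for $f$.
\end{proof}

The last lemma is classical (see Cannon \cite{Can}). We recall the
construction by images.

\begin{lemma}\label{lheat}
When $G=H=0$, equation \eqref{spde} has a solution $h$ for any data.
\end{lemma}

\begin{proof}
Affine functions of $x$ are stationary solutions. Subtracting one, we may
assume that $Y_0(0)=Y_0(1)=0$, so that $\mu_j(0)=0$ at Dirichlet endpoints.
Let $\epsilon_j=-1$ at a Dirichlet endpoint and $\epsilon_j=1$ at a Neumann
endpoint. Extend $Y_0$ to a bounded continuous function on $\R$ by the rules
$Y_0(2j-x)=\epsilon_jY_0(x)$, $j=0,1$. By symmetry, $q_t*Y_0$ has zero
boundary data.

To produce $\mu_0$, consider for $x>0$ the functions
\begin{equation}\label{pot}
V_t(x)=-\int_0^t\mu_0(t-s)q_s(x)\dd s,\qquad
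\nabla V_t(x)=\int_{|z|>x/\sqrt t}\mu_0(t-x^2/z^2)q_1(z)\dd z.
\end{equation}
Both solve the heat equation and vanish at $t=0$. Together with their
derivatives, they have Gaussian decay as $x\to\infty$. On bounded time
intervals $\nabla V$ is bounded, and $\nabla V_t(0+)=\mu_0(t)$ for $t>0$. Let
$w=V$ if $0$ is a Neumann endpoint and $w=\nabla V$ otherwise. Then $w$
extends continuously to $t,x\ge0$; in the second case this uses $\mu_0(0)=0$.
Set
\begin{align}
h^0_t(x)&=\sum_{k\ge0}(\epsilon_0\epsilon_1)^k
\big[w_t(2k+x)+\epsilon_1w_t(2k+2-x)\big]\notag\\
&=w_t(x)+\sum_{k\ge1}(\epsilon_0\epsilon_1)^k
\big[w_t(2k+x)+\epsilon_0w_t(2k-x)\big].\label{img}
\end{align}
The first line shows that $h^0$ has zero boundary datum at $1$, and the
second that it has datum $\mu_0$ at $0$. Construct $h^1$ for the other
endpoint by the reflection $x\mapsto1-x$, which changes the sign of a Neumann
datum.

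The field $h_t=q_t*Y_0+h^0_t+h^1_t$ solves the heat equation classically in
the interior. Hence $U=\int_0^th_s\dd s$ satisfies $U''=2(h_t-Y_0)$ on
$(0,1)$, so $U\in C^2[0,1]$. The integral $\int_0^t\mu_j(s)\dd s$ equals
$U(j)$ at a Dirichlet endpoint. It equals $U'(j)$ at a Neumann endpoint, by
dominated convergence, since $|\nabla h_s|=O(s^{-1/2})$ near that endpoint.
Two integrations by parts in $\la U'',f\ra$ now give \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{tcomp}}

The following estimate is the core of the paper. The error $\eta$ is zero in
this section and will be used in the next one.

\begin{proposition}\label{pkey}
Fix $T,L,a>0$ and an Osgood function $r$. There is $\delta>0$, depending only
on these and on $\kappa_0$, with the following property. Suppose that the
fields $v,b,\sigma$ satisfy \eqref{lin} with $v_0\le0$, and are bounded by a
constant on $\{s<\tau\}$ for a stopping time $\tau\le T$. Suppose also that,
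for a random variable $\eta\ge0$ with $\E\eta\le\delta$,
\begin{equation}\label{hyp}
b\le r(v)+\eta\quad\text{and}\quad\sigma^2\le Lv+\eta
\qquad\text{on }\{s<\tau,\ v_s(x)>0\}.
\end{equation}
Then $m(t):=\E\la v^+_{t\wedge\tau},1\ra\le a$ for all $t\le T$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. Since $\int_{0+}\mathrm dz/z=\infty$, there is a
continuous probability density $\psi$ with compact support in
$(0,\varepsilon)$ and $z\psi(z)\le\varepsilon$. Define $\phi$ by
$\phi''=\psi$ and $\phi(0)=\phi'(0)=0$. Then
$0\le\phi'(z)\le1_{\{z>0\}}$ and $z^+-\varepsilon\le\phi(z)\le z^+$.

The partial sum $v^N=\Pi_Nv$ is an $N$-dimensional semimartingale, by
\eqref{coef}. It\^o's formula and Lemma~\ref{lcov} give
\begin{align*}
\mathrm d\la\phi(v^N),1\ra
={}&\Big[\tfrac12\la\phi'(v^N),\Delta v^N\ra+\la\phi'(v^N),\Pi_Nb\ra
+\tfrac12\sum_i\big\la\psi(v^N),(\Pi_N(\sigma g_i))^2\big\ra\Big]\dd s\\
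&+\sum_{k\le N}\la\phi'(v^N),e_k\ra\dd Z^k.
\end{align*}
At each endpoint either $v^N$ or $\nabla v^N$ vanishes, and so does
$\phi'(v^N)\nabla v^N$. Therefore
\[
\la\phi'(v^N),\Delta v^N\ra=-\la\psi(v^N),(\nabla v^N)^2\ra\le0.
\]
Drop this term, integrate up to $t\wedge\tau$ and take expectations. The
stochastic integrals have mean zero.

Now let $N\to\infty$. As $\Pi_Nf\to f$ in $L^2$, the functions $\phi'(v^N)$
and $\psi(v^N)$ converge boundedly in measure on $[0,1]$, and the factors
paired with them converge in $L^1$. The $b$-term is dominated by $\|b\|$. The
$i$th summand is dominated by $\|\sigma g_i\|^2\sup\psi$, and
$\sum_i\|\sigma g_i\|^2\le\kappa_0\|\sigma\|^2$. The increment on the left is
dominated by the bounded variable $\|v_{t\wedge\tau}-v_0\|$. Since
$\phi(v_0)=0$ and $\sum_ig_i^2\le\kappa_0$, dominated convergence yields
\[
\E\la\phi(v_{t\wedge\tau}),1\ra\le\E\int_0^{t\wedge\tau}
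\big[\la\phi'(v_s),b_s\ra+\kappa_0\la\psi(v_s),\sigma_s^2\ra\big]\dd s.
\]

By \eqref{hyp}, before time $\tau$ we have $\phi'(v)b\le r(v^+)+\eta$ and
$\psi(v)\sigma^2\le L\varepsilon+\eta\sup\psi$. Jensen's inequality for the
concave function $r$ then gives
\[
m(t)\le y(t):=c+\int_0^tr(m(s))\dd s,\qquad
c=(1+\kappa_0LT)\varepsilon+T(1+\kappa_0\sup\psi)\delta.
\]
We can make $c$ as small as we please by choosing first $\varepsilon$ and
then $\delta$. This settles the case $r\equiv0$. Otherwise $r>0$ on
$(0,\infty)$ by concavity, and $y'\le r(y)$ implies
$\int_c^{y(T)}\mathrm dz/r(z)\le T$. Take $c<a$ so small that
$\int_c^a\mathrm dz/r(z)>T$. Then $m(t)\le y(T)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcomp}]
The difference $v=Y^{(1)}-Y^{(2)}$ satisfies \eqref{lin} with
\[
b=G_1(Y^{(1)})-G_2(Y^{(2)})\le G_2(Y^{(1)})-G_2(Y^{(2)}),\qquad
\sigma=H(Y^{(1)})-H(Y^{(2)}).
\]
Let $\tau=T\wedge\inf\{t:\|Y^{(1)}_t\|_0\vee\|Y^{(2)}_t\|_0\ge K\}$.
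Condition~\ref{cond} gives \eqref{hyp} with $r=r_K$, $L=L_K$ and $\eta=0$. So
Proposition~\ref{pkey} applies for every $a>0$, and
$v_{t\wedge\tau}\le0$ almost surely for each $t\le T$. Let $K,T\to\infty$ and
use the continuity of $v$.
\end{proof}

\section{Proof of Theorem \ref{tex}}

We construct the solution by delaying the coefficients. With $\Gamma$ and $h$
from Lemmas~\ref{llin} and \ref{lheat}, set
\begin{equation}\label{scheme}
Y^n=h+u^n,\qquad u^n=\Gamma\big(G(X^n),H(X^n)\big),\qquad
X^n_t=Y^n_{(t-1/n)^+}.
\end{equation}
The restriction of $\Gamma(b,\sigma)$ to $[0,t]$ depends only on those of $b$
and $\sigma$. So, starting from $Y^n_0=Y_0$, \eqref{scheme} defines $Y^n$
explicitly on $[0,1/n]$, then on $[0,2/n]$, and so on. Fix $T>0$,
$\theta=1/8$ and $p=18$.

\begin{proof}[Proof of Theorem \ref{tex}]
\textbf{Step 1.} We bound the scheme. For $R>0$ let
$\rho=T\wedge\inf\{t:\|h_t\|_0\ge R\}$ and
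$a_n(t)=\E|u^n|^p_{\theta,t\wedge\rho}$. For $s<\rho$ we have
$\|X^n_s\|_0\le R+T^\theta|u^n|_{\theta,(s-1/n)^+}$. By \eqref{mom} and linear
growth,
\[
a_n(t)\le C\int_0^t\big[1+R^p+a_n((s-1/n)^+)\big]\dd s,\qquad t\le T.
\]
Thus $a_n$ is finite, by induction over intervals of length $1/n$. It is
nondecreasing, so Gronwall's lemma bounds $a_n(T)$ uniformly in $n$. Since
$\PP\{\rho<T\}\to0$ as $R\to\infty$, the sequence $|u^n|_{\theta,T}$ is
bounded in probability. As $h$ is continuous, it follows that
\begin{equation}\label{apriori}
\lim_{K\to\infty}\sup_n\PP\Big\{\sup_{t\le T}\|Y_t^n\|_0\ge K\Big\}=0,
\qquad\sup_{t\le T}\|Y^n_t-X^n_t\|_0\to0\ \text{ in probability}.
\end{equation}

\textbf{Step 2.} We show that the scheme is Cauchy. Fix $K$. For indices
$n,l$ put $\tau=T\wedge\inf\{t:\|Y^n_t\|_0\vee\|Y^l_t\|_0\ge K\}$ and
\[
v=Y^n-Y^l=\Gamma(b,\sigma),\qquad b=G(X^n)-G(X^l),\qquad
\sigma=H(X^n)-H(X^l).
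\]
Before time $\tau$ the fields $Y^n,Y^l,X^n,X^l$ take values in $[-K,K]$.
Hence Condition~\ref{cond} gives \eqref{hyp} with $r=r_K$, $L=L_K$ and
\[
\eta=\sup_{s<\tau}\sum_{i\in\{n,l\}}
\big(\|G(X^i_s)-G(Y^i_s)\|_0+L_K\|X^i_s-Y^i_s\|_0\big),
\]
where $\eta=0$ if $\tau=0$. On $[-K,K]$ the functions $G$ and $H$ are bounded
and uniformly continuous. So $\eta$ is bounded uniformly in $n,l$, and
\eqref{apriori} implies $\E\eta\to0$ as $n,l\to\infty$.
Proposition~\ref{pkey}, applied to $v$ and to $-v$, shows that
\[
\sup_{t\le T}\E\la|v_{t\wedge\tau}|,1\ra\to0\qquad\text{as }n,l\to\infty.
\]
By \eqref{apriori} again, $1_{\{s<\tau\}}(X^n-X^l)\to0$ in measure on
$\Omega\times[0,T]\times[0,1]$. Therefore $1_{\{s<\tau\}}b$ and
$1_{\{s<\tau\}}\sigma$ tend to zero boundedly in measure, and \eqref{mom}
gives $\E|v|^p_{\theta,\tau}\to0$. By \eqref{apriori}, $\PP\{\tau<T\}$ is
small for large $K$, uniformly in $n,l$. We conclude that
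$\sup_{t\le T}\|Y^n_t-Y^l_t\|_0\to0$ in probability.

\textbf{Step 3.} As $T$ is arbitrary, $Y^n$ and $X^n$ converge in
probability, uniformly on compact sets, to a field $Y$. Then
$G(X^n)\to G(Y)$ and $H(X^n)\to H(Y)$ in the same sense. By construction,
$Y^n$ satisfies \eqref{weak} with $G(X^n)$ and $H(X^n)$ as coefficients.
Every term converges in probability. For the stochastic integral this is
because the error has quadratic variation at most
$\kappa_0\|f\|^2\int_0^t\|H(X^n_s)-H(Y_s)\|^2\dd s$. So $Y$ is a solution on
the given space. Like $Y^n$, it is adapted to the augmented filtration
generated by the noise and the data.

Uniqueness is Corollary~\ref{cuniq}. If $G(0)=H(0)=0$ and $\mu_0=\mu_1=0$,
the zero field is a solution. Theorem~\ref{tcomp} then gives $Y\ge0$ whenever
$Y_0\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thol}}

The regularity can be read from the two linear constructions of Section 2.

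\begin{proof}[Proof of Theorem \ref{thol}]
The field $Y-h$ starts from zero and solves \eqref{lin} with $b=G(Y)$ and
$\sigma=H(Y)$. By Lemma~\ref{llin} with $\theta=\beta/2$, it satisfies
\eqref{hol}. It remains to treat $h$, which we do path by path. The function
$q_t*Y_0$ is smooth for $t>0$. In the second line of \eqref{img}, the series
involves $w$ only at points of $[1,\infty)$, so it has bounded first
derivatives on $[0,T]\times[0,1]$. By symmetry between the endpoints, only
$w$ itself is left.

At a Dirichlet endpoint, \eqref{pot} and $\mu_0(0)=0$ give
$w_t(x)=\int_\R\mu_0((t-x^2/z^2)^+)q_1(z)\dd z$. Hence
\[
|w_t(x)-w_{t'}(x')|\le C|t-t'|^\beta
+C|x^2-x'^2|^\beta\int_\R|z|^{-2\beta}q_1(z)\dd z,
\]
and the integral is finite because $\beta<1/2$.

At a Neumann endpoint, $w=V$ is Lipschitz in $x$ by \eqref{pot}. Since
$q_s\le s^{-1/2}$ and $|\partial_sq_s|\le Cs^{-3/2}$, we also have, for
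$0\le t<t+\delta\le T$,
\[
|V_{t+\delta}(x)-V_t(x)|\le C\int_0^{2\delta}s^{-1/2}\dd s
+C\delta\int_\delta^\infty s^{-3/2}\dd s\le C\delta^{1/2}.
\]
In both cases $w$ satisfies \eqref{hol}.
\end{proof}

\end{document}
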